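\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Rational values of cubic forms in six variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-singular rational cubic form $G$ in at least six variables takes, at rational arguments, all values in some arithmetic progression. This follows from a local-to-global principle for the intersection of the cubic fivefold $G(\mathbf X)=mX_0^3$ with a suitable quadric. The proof combines a construction of rational plane sections of $j$-invariant zero on cubic fourfolds with a descent by $3$-isogeny. It uses the theorem of Heath-Brown and Moroz on prime values of binary cubic forms and the recently established finiteness of Tate--Shafarevich groups in Selmer corank at most one.
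\end{abstract}

\maketitle

\section{Introduction}

The Hasse--Minkowski Theorem describes the rational values of a quadratic form by local conditions. For a non-singular cubic form $G$ in $n\ge 4$ variables the same kind of description is expected to hold. It amounts to the Hasse principle for the hypersurfaces
\begin{equation}\label{cyclic}
G(X_1,\dots,X_n)=mX_0^3\qquad (m\in\Q^\times).
\end{equation}
Hooley's theorem on nonary forms \cite{H1} settles the problem for $n\ge 8$. His work on octonary forms \cite{H2} reaches $n=7$ under a Riemann hypothesis for Hasse--Weil $L$-functions. The recent theorem of Bonolis, Browning, Glas and Wang \cite{BBGW}, which allows singular forms, applies for $n\ge 9$. For $n=6$ there are results for forms of special shape, such as the diagonal forms treated by Baker \cite{B}. In this note we obtain an unconditional result for all non-singular forms in six variables.

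\begin{theorem}\label{values}
Let $n\ge 6$ and let $G\in\Q[X_1,\dots,X_n]$ be a non-singular cubic form. There are a number $m_0\in\Q^\times$ and a finite set $\mathcal P$ of primes with the following property. If $m\in\Q^\times$ and $m/m_0$ is a cube in $\Q_p$ for all $p\in\mathcal P$, then $G(\mathbf x)=m$ for some $\mathbf x\in\Q^n$. In particular, $G(\Q^n)$ contains an infinite arithmetic progression of integers.
\end{theorem}

To describe $m_0$ and $\mathcal P$, let $n=6$ and let $\Phi$ be the symmetric trilinear form with $G(\mathbf x)=\Phi(\mathbf x,\mathbf x,\mathbf x)$. To a vector $\mathbf c$ we attach the subvarieties
\[
Q_{\mathbf c}:\ \Phi(\mathbf c,\mathbf c,\mathbf x)=\Phi(\mathbf c,\mathbf x,\mathbf x)=0
\qquad\text{and}\qquad
\Sigma_{\mathbf c}=Q_{\mathbf c}\cap\{G=0\}
\]
of $\PP^5$. We call $\mathbf c\in\Q^6$ \emph{admissible} if $G(\mathbf c)\neq0$, if $Q_{\mathbf c}$ is a smooth quadric threefold containing a rational line, and if the scheme $\Sigma_{\mathbf c}$ is a smooth surface. In that case $\Sigma_{\mathbf c}$ is a K3 surface.

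\begin{theorem}\label{hasse}
Let $G$ be a non-singular rational cubic form in six variables, let $\mathbf c$ be admissible, and let $m\in\Q^\times$. Then the system
\begin{equation}\label{system}
G(\mathbf x)=m,\qquad \Phi(\mathbf c,\mathbf c,\mathbf x)^2=G(\mathbf c)\,\Phi(\mathbf c,\mathbf x,\mathbf x)
\end{equation}
is soluble over $\Q$ if and only if it is soluble over $\Q_p$ for every prime $p$.
\end{theorem}

It will follow that in Theorem~\ref{values} one may take $m_0=G(\mathbf c)$, and for $\mathcal P$ the set of primes with $\Sigma_{\mathbf c}(\Q_p)=\emptyset$. Thus $G$ represents every rational number as soon as one of these K3 surfaces has points everywhere locally.

A quadric threefold contains a rational line only if a certain quaternion algebra splits, so it is not evident that admissible vectors exist. The key step is to construct them by linear algebra.

\begin{theorem}\label{dense}
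For every non-singular rational cubic form in six variables, the admissible vectors are Zariski dense.
\end{theorem}

Our results fall short of the full Hasse principle for \eqref{cyclic} with $n=6$. We do not prove that, whenever \eqref{cyclic} is everywhere locally soluble, the same is true of \eqref{system} for some admissible $\mathbf c$.

The strategy is as follows. A rational line on $Q_{\mathbf c}$ spans with $\mathbf c$ a plane on which $G$ has the shape $f(X,Y)+G(\mathbf c)Z^3$. Over this plane, \eqref{cyclic} becomes an equation between two binary cubic forms. We treat that equation by the method that Swinnerton-Dyer \cite{SD} devised for diagonal cubic surfaces, shrinking a Selmer group one prime at a time as in the work of Mazur and Rubin \cite{MR}. The use of prime values of binary cubic forms in this context goes back to Heath-Brown and Moroz \cite{HBM}. The required finiteness of a Tate--Shafarevich group is supplied by \cite{O}. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} have used the same input to make other applications of Swinnerton-Dyer's method unconditional.

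\section{Notation and preliminaries}

For a cubic form $G$ we write $H_{\mathbf x}$ for the symmetric bilinear form $\Phi(\mathbf x,\cdot,\cdot)$. The form $G$ is non-singular if $\Phi(\mathbf x,\mathbf x,\cdot)\ne0$ for every non-zero complex vector $\mathbf x$. A rational line is a projective line defined over $\Q$. We need three results from the literature.

\begin{lemma}[{\cite[Lemma 2]{HB}}]\label{hessian}
If $G$ is a non-singular cubic form in $n$ variables and $0\le\rho\le n$, then the affine variety $\{\mathbf x\in\C^n:\operatorname{rank}H_{\mathbf x}\le\rho\}$ has dimension at most $\rho$.
\end{lemma}

\begin{lemma}[\cite{O}]\label{bsd}
Let $E$ be an elliptic curve over $\Q$. If the $q^\infty$-Selmer group of $E$ has corank at most one for some prime $q$, then the Tate--Shafarevich group of $E$ is finite.
\end{lemma}

\begin{lemma}[\cite{HBM}]\label{hbm}
Let $g$ be an integral binary cubic form which is irreducible over $\Q$, let $\mathbf a\in\Z^2$, and let $D$ and $N$ be positive integers. Suppose that the polynomial $N^{-1}g(\mathbf a+D\mathbf X)$ has integer coefficients and that no prime divides all its values on $\Z^2$. Then infinitely many of these values are prime numbers.
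\end{lemma}

We use the last result in the following form.

\begin{lemma}\label{primes}
Let $g$ be as in Lemma~\ref{hbm}. Let $S$ be a finite set of primes containing $2$, $3$ and the divisors of the content of $g$, and let $r$ be an integer not divisible by any prime in $S$. For $p\in S$, let $t_p\in\Q_p^\times$ be a value of $g$ on $\Q_p^2$. Then $g$ takes a value $t=N\varpi$ on $\Z^2$, where $N$ is a product of primes in $S$ and $\varpi\notin S$ is prime, such that
\[
t\in t_p(\Q_p^\times)^3\quad\text{and}\quad \varpi\in r(\Z_p^\times)^2\qquad(p\in S).
\]
\end{lemma}

\begin{proof}
After multiplying $t_p$ by a cube we may write $t_p=g(\mathbf y_p)$ with $\mathbf y_p\in\Z_p^2$. Put $N=\prod_{p\in S}p^{v_p(t_p)}$. On multiplying $\mathbf y_p$ by the unit $rt_p/N$, we may further assume that $t_p/N\in r(\Z_p^\times)^2$. Let $D=N\prod_{p\in S}p^3$, and choose $\mathbf a\in\Z^2$ with $\mathbf a\in\mathbf y_p+D\Z_p^2$ for all $p\in S$.

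The polynomial $N^{-1}g(\mathbf a+D\mathbf X)$ is integral, and for $p\in S$ its values are congruent to the unit $t_p/N$ modulo $p^3$. For $p\notin S$ its reduction modulo $p$ is non-zero of degree $3<p$, so it does not vanish everywhere. Lemma~\ref{hbm} therefore provides a prime value $\varpi$. The assertion follows, since every element of $1+p^3\Z_p$ is both a square and a cube.
\end{proof}

We also use that the rational points on a smooth cubic surface over $\Q$ are Zariski dense as soon as there is one of them (see \cite{K}).

\section{Lines on polar quadrics}

Throughout this section $G$ is a non-singular rational cubic form in six variables. By Lemma~\ref{hessian}, a general vector $\mathbf c$ satisfies $G(\mathbf c)\det H_{\mathbf c}\neq0$. For such $\mathbf c$, the hyperplane $\Phi(\mathbf c,\mathbf c,\cdot)=0$ is the orthogonal complement of an anisotropic vector for $H_{\mathbf c}$, so $Q_{\mathbf c}$ is a smooth quadric threefold. If in addition $H_{\mathbf c}$ vanishes on a three-dimensional subspace of $\Q^6$, then the intersection of this subspace with the hyperplane gives a rational line on $Q_{\mathbf c}$. Theorem~\ref{dense} is therefore a consequence of the next two lemmas.

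\begin{lemma}\label{smooth}
For general $\mathbf c$, the scheme $\Sigma_{\mathbf c}$ is a smooth surface.
\end{lemma}

\begin{proof}
Let $J\subset\PP^5\times\PP^5$ be the scheme of pairs $(\mathbf x,\mathbf c)$ with
\[
G(\mathbf x)=\Phi(\mathbf c,\mathbf x,\mathbf x)=\Phi(\mathbf c,\mathbf c,\mathbf x)=0.
\]
Let $B\subset J$ be the closed subset on which $\Phi(\mathbf c,\mathbf x,\cdot)$ is a multiple of the non-zero linear form $\Phi(\mathbf x,\mathbf x,\cdot)$. Differentiating the first equation in $\mathbf x$ and the other two in $\mathbf c$, we see that $J\setminus B$ is smooth of dimension $7$.

Any tangent vector $(\dot{\mathbf x},\dot{\mathbf c})$ to $J$ satisfies
\[
\Phi(\mathbf x,\mathbf x,\dot{\mathbf x})=0,\qquad
\Phi(\dot{\mathbf c},\mathbf x,\mathbf x)+2\Phi(\mathbf c,\mathbf x,\dot{\mathbf x})=0.
\]
At a point of $B$ this forces $\Phi(\dot{\mathbf c},\mathbf x,\mathbf x)=0$. Hence the projection of $B$ to the second factor has nowhere surjective differential, and it is not dominant. The lemma follows from generic smoothness applied to $J\setminus B$.
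\end{proof}

\begin{lemma}\label{hyperbolic}
The vectors $\mathbf c\in\Q^6$ for which $H_{\mathbf c}$ vanishes on a three-dimensional subspace of $\Q^6$ are Zariski dense.
\end{lemma}

\begin{proof}
For vectors $\mathbf x,\mathbf y$ with $\det H_{\mathbf x}\ne0$, define $\mathbf z=\mathbf z(\mathbf x,\mathbf y)$ by the linear system
\begin{equation}\label{relation}
\Phi(\mathbf x,\mathbf z,\cdot)=\Phi(\mathbf y,\mathbf y,\cdot).
\end{equation}
We first check that $\mathbf x,\mathbf y,\mathbf z$ are in general linearly independent. Fix $\mathbf x$, so that $\mathbf z$ is a homogeneous quadratic function of $\mathbf y$. If the three vectors were always dependent, unique factorisation would give $\mathbf z=\lambda(\mathbf y)\mathbf y+q(\mathbf y)\mathbf x$ with a linear form $\lambda$ and a quadratic form $q$. By \eqref{relation}, a non-trivial complex zero of $\lambda$ and $q$ would then be a singular point of $G$, which is impossible.

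For a three-dimensional subspace $U\subset\C^6$, consider the linear map
\[
\operatorname{Sym}^2U\longrightarrow(\C^6)^*,\qquad \mathbf u\mathbf v\longmapsto\Phi(\mathbf u,\mathbf v,\cdot).
\]
Let $N_U$ be its kernel, and let $C_U\subset\C^6$ be the annihilator of its image. Thus $C_U$ consists of those $\mathbf c$ for which $H_{\mathbf c}$ vanishes on $U$. Both source and target have dimension six, so $\dim C_U=\dim N_U$. When $U$ is spanned by $\mathbf x,\mathbf y,\mathbf z$, relation \eqref{relation} shows that $\mathbf x\mathbf z-\mathbf y^2\in N_U$. Let $k\ge1$ be the value of $\dim N_U$ for general $(\mathbf x,\mathbf y)$.

The spaces $\PP(C_U)$ form the projectivisation $Y$ of a vector bundle of rank $k$ over a non-empty open set of pairs $(\mathbf x,\mathbf y)$. The variety $Y$ is rational over $\Q$, of dimension $11+k$. It therefore suffices to show that $(\mathbf x,\mathbf y,\mathbf c)\mapsto\mathbf c$ is a dominant map from $Y$ to $\PP^5$.

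This map factors through
\[
I=\{(\mathbf c,U)\in\PP^5\times\operatorname{Gr}(3,6):\mathbf c\in C_U\}.
\]
For a given element of $N_U$, the bases of $U$ in which it equals $\mathbf x\mathbf z-\mathbf y^2$, if there are any, form one orbit under an orthogonal group of dimension $3$. So the fibres of $Y\to I$ have dimension at most $k+3$, and the image of $Y$ has dimension at least $8$.

It remains to show that the part of $I$ lying over a proper closed subset of $\PP^5$ has dimension at most $7$. Suppose that $H_{\mathbf c}$ has rank $\rho$. The totally isotropic three-dimensional subspaces whose image modulo the radical has dimension $j$, where $\max(0,\rho-3)\le j\le\rho/2$, form a variety of dimension
\[
j(\rho-j)-\tfrac12j(j+1)+3(3-\rho+j).
\]
Together with Lemma~\ref{hessian}, this gives the following upper bounds.
\[
\begin{array}{l|cccccc}
\rho&6&5&4&3&2&1\\ \hline
\text{dimension of the set of }\mathbf c&4&4&3&2&1&0\\
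\text{dimension of the fibre of }I&3&3&4&4&6&6
\end{array}
\]
In each column the two dimensions add up to at most $7$, as required.
\end{proof}

Now let $\mathbf c$ be admissible. The quadric $Q_{\mathbf c}$ is split, so its variety of lines $\mathcal L$ is isomorphic to $\PP^3$ over $\Q$. For any field $K\supseteq\Q$, the lines through a given $K$-point of $Q_{\mathbf c}$ form a conic isomorphic to $\PP^1_K$. If the point lies on $\Sigma_{\mathbf c}$, then at most two of these lines are tangent to $\Sigma_{\mathbf c}$ there. On each of the others, the point is a simple zero of $G$.

\begin{lemma}\label{disc}
There is a rational line on $Q_{\mathbf c}$ on which $G$ restricts to a binary cubic form whose discriminant $\Delta$ is such that neither $\Delta$ nor $-3\Delta$ is a square in $\Q$.
\end{lemma}

\begin{proof}
The discriminant defines a class in the function field of $\mathcal L$ modulo squares. By Hilbert's irreducibility theorem, it suffices to show that it is not a square in $\C(\mathcal L)$.

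The pairs $(\mathbf x,\Lambda)$ with $\Lambda\in\mathcal L$ and $\mathbf x\in\Lambda\cap\Sigma_{\mathbf c}$ form a conic bundle over $\Sigma_{\mathbf c}$, and hence an irreducible threefold. The tangent lines form a family of dimension at most two, so this threefold maps to $\mathcal L$ with degree three. If the discriminant were a square, the cover would be Galois. There would then be a birational automorphism $(\mathbf x,\Lambda)\mapsto(\mathbf x',\Lambda)$ with $\mathbf x'\neq\mathbf x$. For fixed general $\mathbf x$, the map $\Lambda\mapsto\mathbf x'$ would be non-constant, as two lines through $\mathbf x$ have no other point in common. Thus $\Sigma_{\mathbf c}$ would be covered by rational curves, which is impossible for a complex K3 surface.
\end{proof}

\section{Selmer groups under cubic twists}

The purpose of this section is to prove the following statement.

\begin{lemma}\label{surface}
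Let $a,b\in\Q^\times$, and let $f$ be a rational binary cubic form of discriminant $\Delta$, where neither $\Delta$ nor $-3\Delta$ is a square. If the smooth cubic surface
\begin{equation}\label{surf}
f(X,Y)=aZ^3+bW^3
\end{equation}
has a point over every $\Q_p$, then it has a rational point.
\end{lemma}

Put $g=aZ^3+bW^3$. We may assume that $f$ and $g$ are integral. We may also assume that they are irreducible over $\Q$, since otherwise there is an obvious point. For $t\neq0$, let $C_t$ be the genus one curve $f(X,Y)=tT^3$, and let $E_t$ be its Jacobian. It suffices to find a non-zero rational value $t$ of $g$ with $C_t(\Q)\ne\emptyset$.

The three points $P_1,P_2,P_3$ of $C_t$ with $T=0$ are collinear flexes. Their differences therefore form a subgroup $M\subset E_t$ of order three. The Galois group acts on $M$ through the quadratic character $\chi$ of $\Q(\sqrt\Delta)$. The set $\{P_1,P_2,P_3\}$ is a torsor under $M$, whose class $\alpha\in H^1(\Q,M)$ is non-zero because $f$ is irreducible. Neither $M$ nor $\alpha$ depends on $t$, and the image of $\alpha$ in $H^1(\Q,E_t)$ is the class of $C_t$.

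Let $\phi:E_t\to E'_t$ be the isogeny with kernel $M$. The kernel of the dual isogeny $\hat\phi$ is $M^*=\operatorname{Hom}(M,\mu_3)$. Its character is $\chi\psi$, where $\psi$ is the character of $\Q(\sqrt{-3})$. By hypothesis, $\chi$ and $\psi$ are distinct and non-trivial.

We recall some standard facts on descent (see \cite{C2} and \cite[Chapter I]{M}). For $t\in\Q_p^\times$, let
\[
L_p(t)\subset H^1(\Q_p,M)\qquad\text{and}\qquad L_p^*(t)\subset H^1(\Q_p,M^*)
\]
be the Kummer images of $E'_t(\Q_p)/\phi E_t(\Q_p)$ and $E_t(\Q_p)/\hat\phi E'_t(\Q_p)$. They depend only on $t$ modulo cubes, and they are exact annihilators of each other under the local Tate pairing. The restriction $\alpha_p$ lies in $L_p(t)$ if and only if $C_t(\Q_p)\neq\emptyset$. If $p\nmid6\Delta$ and $t\in\Z_p^\times$, then $L_p(t)$ and $L_p^*(t)$ are the unramified subgroups. Finally, for $p\ne3$ we have
\begin{equation}\label{euler}
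|H^1(\Q_p,M)|=|H^1(\Q_p,M^*)|=|M(\Q_p)|\,|M^*(\Q_p)|.
\end{equation}
The real place plays no role, as $M$ has odd order.

\begin{lemma}\label{local}
Let $\ell\nmid6\Delta$ be a prime with $\ell\equiv2\pmod3$, and let $v_\ell(t)=1$. If $\chi(\ell)=1$, then $L_\ell(t)=0$. If $\chi(\ell)=-1$, then $L_\ell^*(t)=0$.
\end{lemma}

\begin{proof}
The curve $C_t$ is the twist by $t^{1/3}$ of the curve $C_1$, which has good reduction at $\ell$. Hence some element $\sigma$ of the inertia group acts on the $3$-adic Tate module of $E_t$ as an automorphism of $E_t$ of order three. Then $1-\sigma$ has determinant $3$ on the Tate modules of both $E_t$ and $E_t'$. So the fixed spaces of $\sigma$ on $E_t[3]$ and $E'_t[3]$ have order three, and they must be the unramified submodules $M$ and $M^*$.

If $\chi(\ell)=1$, it follows that $E'_t(\Q_\ell)[3]=M^*(\Q_\ell)=0$. As $\ell\neq3$, this gives $E_t'(\Q_\ell)=3E'_t(\Q_\ell)$, and so $L_\ell(t)=0$. If $\chi(\ell)=-1$, then $M(\Q_\ell)=0$, and the same argument applies to $E_t$.
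\end{proof}

\begin{proof}[Proof of Lemma~\ref{surface}]
By a \emph{datum} we mean a finite set $S$ of primes containing the divisors of $6ab\Delta$, together with values $t_p\in\Q_p^\times$ of $g$ for $p\in S$, such that $\alpha_p\in L_p(t_p)$. A datum exists, because the $\Q_p$-points of the smooth surface \eqref{surf} are Zariski dense, and so include one with $f=g\ne0$.

Given a datum, let $A\subset H^1(\Q,M)$ consist of the classes that lie in $L_p(t_p)$ for $p\in S$ and are unramified outside $S$. Define $A^*\subset H^1(\Q,M^*)$ in the same way, using $L_p^*(t_p)$. Both groups are finite, and $\alpha\in A$. We shall enlarge the datum until
\begin{equation}\label{minimal}
A=\langle\alpha\rangle\qquad\text{and}\qquad A^*=0.
\end{equation}
We only adjoin primes $\ell\equiv2\pmod3$. For such $\ell\notin S$, the form $g$ has a simple zero modulo $\ell$, so we can choose a value $t_\ell$ with $v_\ell(t_\ell)=1$. By \eqref{euler}, both local cohomology groups at $\ell$ have order three.

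Suppose that there is some $\gamma\in A\setminus\langle\alpha\rangle$. Let $\Gamma$ be the absolute Galois group of $\Q(\sqrt\Delta,\sqrt{-3})$. This field has degree prime to three, so $\alpha$ and $\gamma$ restrict to linearly independent homomorphisms $\Gamma\to M$. Hence $(\alpha,\gamma):\Gamma\to M^2$ is surjective. Take $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ with $\chi(\sigma)=1$ and $\psi(\sigma)=-1$. After multiplying it by an element of $\Gamma$, we may assume that $\alpha(\sigma)=0$ and $\gamma(\sigma)\neq0$. Chebotarev's theorem now gives a prime $\ell\notin S$ with
\[
\ell\equiv2\pmod 3,\qquad\chi(\ell)=1,\qquad\alpha_\ell=0,\qquad\gamma_\ell\neq0.
\]

Adjoin $\ell$ to the datum. By Lemma~\ref{local}, the group $A$ is replaced by its proper subgroup $\{\xi\in A:\xi_\ell=0\}$, which contains $\alpha$. In the definition of $A^*$, the condition at $\ell$ is dropped. However, if $\eta$ lies in the new group $A^*$, then its local pairing with $\gamma$ vanishes at every place other than $\ell$. By reciprocity it also vanishes at $\ell$, which forces $\eta_\ell=0$. Thus $A^*$ is unchanged.

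Next suppose that there is some non-zero $\beta\in A^*$. The same argument, starting from an element $\sigma$ with $\chi(\sigma)=\psi(\sigma)=-1$, gives a prime $\ell\notin S$ with
\[
\ell\equiv2\pmod 3,\qquad\chi(\ell)=-1,\qquad\beta_\ell\ne0.
\]
By Lemma~\ref{local} we have $L_\ell^*(t_\ell)=0$ and $L_\ell(t_\ell)=H^1(\Q_\ell,M)$. Adjoining $\ell$ therefore gives a datum with a smaller group $A^*$, and reciprocity against $\beta$ shows that $A$ is unchanged. After finitely many steps of these two kinds we reach \eqref{minimal}.

The conductors of $\chi$ and $\psi$ are composed of primes in $S$. Choose a positive integer $r$ coprime to these primes with $\chi(r)=-1$ and $\psi(r)=1$, and let $t=N\varpi$ be the value of $g$ provided by Lemma~\ref{primes}. Then $\chi(\varpi)=\chi\psi(\varpi)=-1$, so by \eqref{euler} both local cohomology groups at $\varpi$ vanish. It follows that $A$ and $A^*$ are exactly the Selmer groups of $\phi$ and $\hat\phi$ for this value of $t$.

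By \eqref{minimal} and the exact sequence
\[
\operatorname{Sel}^{\phi}(E_t)\longrightarrow\operatorname{Sel}^{3}(E_t)\longrightarrow\operatorname{Sel}^{\hat\phi}(E_t'),
\]
the $3$-Selmer group of $E_t$ has order at most three. Hence the $3^\infty$-Selmer group has corank at most one, and Lemma~\ref{bsd} shows that the Tate--Shafarevich group of $E_t$ is finite. By Cassels' theorem \cite{C1}, its $3$-torsion subgroup has square order. This subgroup is also a quotient of $\operatorname{Sel}^3(E_t)$, so it is trivial. It contains the class of $C_t$, because $\alpha\in A$. Therefore $C_t$ has a rational point.
\end{proof}

\section{Proof of the main results}

We begin with Theorem~\ref{hasse}. After rescaling, we may assume that $G$, $\mathbf c$ and $m$ are integral. Write $\mathbf x=\mathbf y+s\mathbf c$ with $\Phi(\mathbf c,\mathbf c,\mathbf y)=0$. Then \eqref{system} becomes
\begin{equation}\label{cone}
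\Phi(\mathbf c,\mathbf y,\mathbf y)=0,\qquad G(\mathbf y)+G(\mathbf c)s^3=m.
\end{equation}
Suppose that this is soluble over every $\Q_p$. For a line $\Lambda$ on $Q_{\mathbf c}$, let $f_\Lambda$ be the restriction of $G$ to $\Lambda$, and let $V_\Lambda$ be the cubic surface
\[
f_\Lambda(X,Y)=mW^3-G(\mathbf c)Z^3.
\]
A point of $V_\Lambda$ with $W\neq0$ gives a solution of \eqref{cone}. We shall choose a rational line $\Lambda$ such that Lemma~\ref{surface} applies to $V_\Lambda$.

Let $S$ be a finite set of primes containing the divisors of $6mG(\mathbf c)$, and such that the equations of $Q_{\mathbf c}$ and $\Sigma_{\mathbf c}$ define smooth complete intersections modulo every prime outside $S$. For $p\in S$, take a $p$-adic solution $(\mathbf y,s)$ of \eqref{cone} and a $\Q_p$-line on $Q_{\mathbf c}$ through $\mathbf y$; if $\mathbf y=\mathbf 0$, any line will do. Every nearby line contains a vector $\mathbf y'$ close to $\mathbf y$, for which $(G(\mathbf y')+G(\mathbf c)s^3)/m$ is a non-zero cube. Thus there is a non-empty open set $\mathcal U_p\subset\mathcal L(\Q_p)$ of lines $\Lambda$ with $V_\Lambda(\Q_p)\neq\emptyset$.

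Next take the line provided by Lemma~\ref{disc}. There is a prime $p_0\notin S$ with $p_0\equiv1\pmod3$ modulo which its discriminant is a quadratic non-residue. Over $\Q_{p_0}$, the corresponding binary cubic form is then the product of a linear form and an irreducible quadratic form. The same holds for all lines $\Lambda$ in some neighbourhood $\mathcal U_{p_0}$. For these lines $V_\Lambda(\Q_{p_0})\ne\emptyset$, and neither the discriminant of $f_\Lambda$ nor $-3$ times it is a square in $\Q_{p_0}$. We add $p_0$ to $S$.

The projection from the variety of pointed lines to $Q_{\mathbf c}$ is smooth, so the lines in $\mathcal U_p$ cover an open subset of $Q_{\mathbf c}(\Q_p)$. By weak approximation on $Q_{\mathbf c}$, there is a primitive vector $\mathbf a\in\Z^6$ on $Q_{\mathbf c}$, with $G(\mathbf a)\neq0$, which lies on a line from $\mathcal U_p$ for every $p\in S$. Let $\mathcal L_{\mathbf a}\cong\PP^1_\Q$ be the conic of lines through $\mathbf a$.

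Suppose that $p\notin S$ divides $G(\mathbf a)$. Then $\mathbf a$ reduces to a point of the smooth reduction of $\Sigma_{\mathbf c}$. At most two of the $p+1$ lines of the reduced quadric through this point are tangent to the surface there. Choose one of the others. The lines in $\mathcal L_{\mathbf a}(\Q_p)$ that reduce to it form a non-empty open set. For each of them $f_\Lambda$ has a non-trivial $p$-adic zero by Hensel's lemma, so that $V_\Lambda(\Q_p)\neq\emptyset$.

By weak approximation on $\mathcal L_{\mathbf a}$, there is a rational line $\Lambda$ through $\mathbf a$ which lies in $\mathcal U_p$ for all $p\in S$, and in the open set just described for all other $p\mid G(\mathbf a)$. For each remaining prime $p$, the surface $V_\Lambda$ contains the curve
\[
G(\mathbf a)X^3=mW^3-G(\mathbf c)Z^3,
\]
which has genus one and good reduction, and hence a $\Q_p$-point. So $V_\Lambda$ has points over every $\Q_p$, and the condition at $p_0$ ensures that Lemma~\ref{surface} applies. Thus $V_\Lambda$ has a rational point. By Zariski density it has one with $W\neq0$. This proves Theorem~\ref{hasse}.

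To deduce Theorem~\ref{values}, we may assume by Bertini's theorem that $n=6$. Theorem~\ref{dense} provides an admissible vector $\mathbf c$, which we scale so that $m_0=G(\mathbf c)$ is a positive integer. Let $\mathcal P$ be the set of primes with $\Sigma_{\mathbf c}(\Q_p)=\emptyset$. It is finite by the Lang--Weil estimate and Hensel's lemma.

If $p\notin\mathcal P$, then some $\Q_p$-line $\Lambda$ on $Q_{\mathbf c}$ carries a simple $p$-adic zero of $G$. The form $f_\Lambda$ then takes all sufficiently small values in $\Q_p$, and by homogeneity all values. So \eqref{cone} is soluble over $\Q_p$ with $s=0$. If $p\in\mathcal P$ and $m/m_0$ is a cube in $\Q_p$, then \eqref{cone} is soluble with $\mathbf y=\mathbf 0$. The first assertion now follows from Theorem~\ref{hasse}. It applies in particular to all positive integers $m$ congruent to $m_0$ modulo $m_0\prod_{p\in\mathcal P}p^2$.

\section{Sharpness}

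The local conditions in Theorem~\ref{values} cannot be omitted when $n=6$. Let $p$ be a prime, and let $F$ be a non-singular integral ternary cubic form whose reduction modulo $p$ is the norm form of $\mathbb F_{p^3}$ over $\mathbb F_p$. The non-zero values of $F$ have $p$-adic valuation divisible by three. Hence the non-singular form
\[
G=F(X_1,X_2,X_3)+pF(X_4,X_5,X_6)
\]
represents no rational number $m$ with $v_p(m)\equiv2\pmod3$.

The conclusion of Theorem~\ref{values} is false for $n=2$. An irreducible binary cubic form has no non-trivial zero modulo $p$ for infinitely many primes $p$, and for such $p$ it represents no number $m$ with $v_p(m)=1$. Its values therefore contain no infinite arithmetic progression. We do not know whether the conclusion holds for all non-singular forms with $3\le n\le5$.

\end{document}
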